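# Absence of a critical forward disorder in quasi-1D Luther–Emery superconductors

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider Josephson-coupled fermionic chains in a random magnetic field that scatters only forward. Morpurgo and Giamarchi treated this model with interchain mean-field theory and a perturbative renormalization group (RG). They concluded that the spin gap shields the superconductor from weak disorder, and that $T_c$ vanishes at a critical disorder. We keep the mean-field theory but treat the chain without perturbation theory. On the Luther–Emery line $K_\sigma=1/2$ we prove that there is no critical disorder: if $K_\rho\ge1$, then $T_c>0$ for every disorder strength and every Josephson coupling $J>0$. For $K_\rho>1$ and small $J$ we obtain $T_c\ge cJ^{K_\rho/(K_\rho-1)}$. When the white noise is discretized on a grid, we prove the matching upper bound for all values of the spin couplings. Arbitrarily weak disorder then changes the exponent of $T_c$, however large the spin gap.

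## I. Introduction

How a singlet superconductor responds to disorder depends on time-reversal symmetry. In BCS theory, potential scattering leaves $T_c$ unchanged [1], while magnetic impurities drive it to zero at a finite concentration [2]. In coupled chains, backscattering spoils this distinction because it localizes the pairs [3,4].

Morpurgo and Giamarchi [5] therefore studied chains with forward scattering only. They showed that non-magnetic disorder drops out of $T_c$. For magnetic disorder their RG gives two regimes. If the spin gap wins, the pair susceptibility diverges as in the clean chain, like $T^{-(2-1/K_\rho)}$. If the disorder wins, it stays finite whenever $K_\sigma+1/K_\rho>1$, and superconductivity ends at a critical disorder.

The same spin Hamiltonian appears in other problems. Chou, Nandkishore and Radzihovsky [6] met it at the edge of a topological insulator. Using the RG of Ref. [4] and the Luther–Emery mapping [7], they argued that its ground state is a glass of localized solitons with an order parameter of random sign. The density of states and localization length of the associated Dirac equation are known exactly [8], and localization has been proved for related Dirac operators [9]. These single-particle results do not determine the pair susceptibility, because the pair operator is a nonlocal string in the Dirac fermions.

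In this paper we control that string. We prove that at $K_\sigma=1/2$ its correlations do not decay in imaginary time, at any disorder strength. The susceptibility then diverges at least as $T^{-(1-1/K_\rho)}$, and exactly so for discretized disorder. This law differs from both regimes of Ref. [5], and it removes the critical disorder that their criterion gives for $1\le K_\rho<2$.

Section II defines the model and Sec. III eliminates the non-magnetic disorder. Section IV contains the results for magnetic disorder and their proofs. Section V discusses their scope and gives an RG estimate away from the solvable line. Two technical estimates are derived in the appendices.

## II. Model

### A. Bosonized representation

Each chain has the Hamiltonian of Ref. [5],

$$
H=\sum_{\nu=\rho,\sigma}\frac{u_\nu}{2\pi}\int dx\Big[K_\nu(\nabla\theta_\nu)^2+\frac{(\nabla\phi_\nu)^2}{K_\nu}\Big]
+\frac{2g}{(2\pi\alpha)^2}\int dx\,\cos\sqrt8\phi_\sigma
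-\frac{\sqrt2}{\pi}\int dx\,(\eta\nabla\phi_\rho+\gamma\nabla\phi_\sigma). \tag{1}
$$

Here $\eta$ is the non-magnetic disorder. The magnetic disorder $\gamma$ is Gaussian, with $\overline{\gamma(x)\gamma(y)}=D\delta(x-y)$ and $D>0$. Different chains have independent disorder. Each chain is coupled to $z$ neighbors by a Josephson term of strength $J$, built from the pair operator $(\pi\alpha)^{-1}e^{i\sqrt2\theta_\rho}\cos\sqrt2\phi_\sigma$.

We remove the term in $\gamma$ by writing

$$
\sqrt2\phi_\sigma=\phi+W,\qquad W(x)=\frac{2K_\sigma}{u_\sigma}\int_0^x\gamma .
$$

Thus $W$ is a Brownian motion with $\overline{W(x)^2}=s^2|x|$, where $s^2=4K_\sigma^2D/u_\sigma^2$. The cosine in (1) becomes $\cos(2\phi+2W)$, and the spin part of the pair operator becomes

$$
S(x)=\cos[\phi(x)+W(x)]. \tag{2}
$$

As in Ref. [5], the ultraviolet cutoff acts on the quantum field and not on $W$. In (2) we smear $\phi$ with the kernel $(\pi\alpha)^{-1}\operatorname{sech}(x/\alpha)$. The spin sector lives on $[0,L]$, with $\phi$ fixed at the ends. The limit $L\to\infty$ is taken first, at fixed $T=1/\beta$.

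We also consider the noise discretized on a grid of spacing $a$. This replaces $W(x)$ by $W(a\lfloor x/a\rfloor)$, and describes independent Gaussian forward scatterers with the same $D$. We write $a=0$ for white noise. Positive constants $c,C$ may depend on the parameters of the chain, including $D$, but not on $T$, $L$ or $J$.

### B. Observables

The disorder-averaged pair susceptibility of one chain is the kernel

$$
\chi(x,y)=\int_0^\beta d\tau\,R(x-y,\tau)\,\overline{\langle S(x,\tau)S(y,0)\rangle}. \tag{3}
$$

The function $R$ is the correlator of $\cos\sqrt2\theta_\rho$ [10],

$$
R(x,\tau)=\frac12\exp\Big[-\frac1{K_\rho}\int_0^\infty\frac{dk}{k}e^{-\alpha k}\,
\frac{\cosh\frac{u_\rho k\beta}{2}-\cos kx\,\cosh u_\rho k(\frac\beta2-\tau)}{\sinh\frac{u_\rho k\beta}{2}}\Big].
$$

Since $1-\cos kx\le k^2x^2/2$, at low temperature

$$
0\le R(0,\tau)-R(x,\tau)\le Cx^2R(0,\tau). \tag{4}
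$$

Also $R(0,\tau)\asymp[1+u_\rho\min(\tau,\beta-\tau)/\alpha]^{-1/K_\rho}$, where $\asymp$ means that the ratio lies between two positive constants. Hence, as $T\to0$,

$$
\Phi(T)\equiv\int_0^\beta R(0,\tau)\,d\tau\asymp
\begin{cases}T^{-(1-1/K_\rho)},&K_\rho>1,\\ \ln(1/T),&K_\rho=1,\\ 1,&K_\rho<1.\end{cases} \tag{5}
$$

Let $\chi_{\max}$ be the top of the spectrum of the kernel (3). For white noise in an infinite chain it equals $\sup_q\chi(q)$. In interchain mean-field theory, $T_c$ is the highest temperature at which

$$
\frac{2zJ}{(\pi\alpha)^2}\,\chi_{\max}(T)\ge1. \tag{6}
$$

Reference [5] assumes a uniform order parameter, and so uses $\chi_0=L^{-1}\iint\chi\le\chi_{\max}$ in (6). We call the resulting temperature $T_c^{u}$. It satisfies $T_c^u\le T_c$.

## III. Non-magnetic disorder

A unitary shift of $\nabla\phi_\rho$ on each chain removes $\eta$ [4,5]. The shift leaves $\theta_\rho$ and the spin fields unchanged, so it commutes with the full Josephson term. The Anderson theorem of Ref. [5] therefore needs no mean-field approximation, and it also holds when $\gamma\neq0$. We set $\eta=0$ from now on.

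## IV. Magnetic disorder

### A. Arbitrary $K_\sigma$ and $g$

We first show that for $a>0$ the susceptibility is comparable to its local part. The Hamiltonian depends on $W$ only modulo $\pi$, while $S$ changes sign under $W\to W+\pi$. This gives an exact version of the Imry–Ma argument [11].

On the cell $I_j=[ja,(j+1)a)$ the function $W$ has a constant value $W_j$. Write

$$
W_j-W_{j-1}=\Delta_j+\pi k_j,\qquad \Delta_j\in[-\pi/2,\pi/2),\quad k_j\in\mathbb Z,
$$

and condition on all the $\Delta_j$. This fixes the Hamiltonian. The signs $(-1)^{k_j}$ remain independent, with means

$$
p_j=\frac{\sum_k(-1)^ke^{-(\Delta_j+\pi k)^2/2s^2a}}{\sum_ke^{-(\Delta_j+\pi k)^2/2s^2a}} .
$$

This expression is continuous in $\Delta_j$ on the closed interval and has modulus below one. So $|p_j|\le p$ for some constant $p<1$. We set $B=(1+p)/(1-p)$.

On $I_j$, the operator $S$ is a fixed operator times $\epsilon_j=\prod_{1\le i\le j}(-1)^{k_i}$. The conditional mean of $\epsilon_i\epsilon_j$ is $\mathcal C_{ij}=p_{i+1}\cdots p_j$ for $i<j$, and $\mathcal C_{jj}=1$. Summing along rows gives $\mathcal C\le B$ as a matrix.

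For the opposite bound, note that $\epsilon_0$ and the variables $\epsilon_j-p_j\epsilon_{j-1}$ are orthogonal, with second moments at least $1-p^2$. They are obtained from the $\epsilon_j$ by an invertible matrix of norm at most $1+p$. Hence $\mathcal C\ge(1-p^2)/(1+p)^2=1/B$.

For a test function $F$, the conditional mean of the quadratic form of the susceptibility is $\sum_{ij}\mathcal C_{ij}\Gamma_{ij}$. Here $\Gamma$ is the Gram matrix of the operators $\epsilon_j\int_{I_j}F\,S\cos\sqrt2\theta_\rho$ in the scalar product $\int_0^\beta d\tau\langle X^\dagger(\tau)Y\rangle$. It is positive and depends only on the $\Delta_j$. The sum therefore lies between $B^{-1}\operatorname{Tr}\Gamma$ and $B\operatorname{Tr}\Gamma$. Averaging over the $\Delta_j$ gives

$$
\frac1B\sum_j\iint_{I_j\times I_j}F^*\chi F\;\le\;\iint F^*\chi F\;\le\;B\sum_j\iint_{I_j\times I_j}F^*\chi F . \tag{7}
$$

Since $|S|\le1$, we have $|\chi(x,y)|\le\Phi$. Each term on the right is then at most $a\Phi\int_{I_j}|F|^2$, so

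$$
\chi_0\le\chi_{\max}\le Ba\,\Phi(T)\qquad\text{for all }K_\sigma,\ g,\ D>0,\ a>0. \tag{8}
$$

### B. The Luther–Emery line

We now take $K_\sigma=1/2$ and $g\ne0$, and we allow $a=0$. The spin sector is then a gas of free fermions [7], with density $-\nabla\phi/\pi$ before smearing and one-particle Hamiltonian

$$
h=\begin{pmatrix}-iu_\sigma\partial_x& me^{2iW}\\ me^{-2iW}& iu_\sigma\partial_x\end{pmatrix},\qquad m=\frac{g}{2\pi\alpha}. \tag{9}
$$

As usual, (9) is taken as the definition of the cosine term on this line. We choose units with $u_\sigma=|m|=1$ and absorb the sign of $m$ into the left mover.

#### 1. Correlation functions

Let $\varrho$ be the Gibbs state of the spin sector in a given sample. Define

$$
\|X\|^2=\operatorname{Tr}\big(\varrho^{1/2}X^\dagger\varrho^{1/2}X\big)=\langle X^\dagger(\beta/2)X(0)\rangle .
$$

This is a Hilbert norm. For Hermitian $X$, the spectral representation of $\langle X(\tau)X\rangle$ is a positive sum of terms $\cosh[(\beta/2-\tau)(E-E')]$. Therefore

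$$
\|X\|^2\le\langle X(\tau)X(0)\rangle\le\langle X^2\rangle,\qquad 0\le\tau\le\beta. \tag{10}
$$

We show that $\|e^{i\phi(x)}\|$ stays positive as $T\to0$. With our smearing, $e^{i\phi(x)}$ is the second quantization of multiplication by $-iV$, where

$$
V(y)=w(y)+i\tanh\frac{y-x}{\alpha},\qquad w(y)=\operatorname{sech}\frac{y-x}{\alpha},\qquad |V|=1.
$$

The factor $-i$ gives a phase that depends only on the conserved particle number. It drops out of the norm.

Regard $\varrho^{1/2}$ as a vector in two copies of Fock space, and exchange particles and holes in the second copy. A level with occupation $f$ then contributes one fermion, in the orbital $(\sqrt f,\sqrt{1-f})$. So $\varrho^{1/2}$ is the Slater state with projection

$$
P=\begin{pmatrix}f&\sqrt{f(1-f)}\\ \sqrt{f(1-f)}&1-f\end{pmatrix},\qquad f=\frac1{e^{\beta h}+1}.
$$

Likewise $e^{-i\phi}\varrho^{1/2}e^{i\phi}$ is the Slater state with projection $V^\dagger PV$, where $V$ acts on both copies. The overlap of these two vectors is $\|e^{i\phi}\|^2$.

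If two projections $P,P'$ differ by a Hilbert–Schmidt (HS) operator, the overlap of their Slater states has modulus $\det[1-(P-P')^2]^{1/4}$ [12]. This is the product of the cosines of their principal angles. Thus

$$
\|e^{i\phi(x)}\|^8=\det\big(1-[P,V]^\dagger[P,V]\big). \tag{11}
$$

Let $P_0$ be the strong limit of $P$ as $T\to0$, for white noise on the infinite line. It is a projection. The appendices prove two estimates for $x$ in the bulk.

**(i)** The commutator $[P_0,V]$ is almost surely HS, and $\overline{\|[P,V]-[P_0,V]\|_{\rm HS}}\to0$ as $(T,a)\to(0,0)$. The convergence is uniform in the position of $x$ relative to the grid.

**(ii)** There is a constant $\Lambda$ such that $\overline{\langle(\nabla\phi(x))^2\rangle^{1/2}}\le\Lambda$ for all small $T$ and $a$.

By (i), the determinant (11) converges in probability to the same expression with $P_0$ in place of $P$. This limit cannot vanish. Indeed, unitarity of $V$ gives

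$$
1-[P_0,V]^\dagger[P_0,V]=Y^\dagger Y,\qquad Y=P_0VP_0+(1-P_0)V(1-P_0).
$$

The real part of $V$ is $w$, which is positive everywhere. For $\psi\neq0$ it follows that

$$
\operatorname{Re}\langle\psi,Y\psi\rangle=\int w\,|P_0\psi|^2+\int w\,|(1-P_0)\psi|^2>0 .
$$

So $Y$ has no kernel, and the trace-class operator $[P_0,V]^\dagger[P_0,V]$ has no eigenvalue equal to one. The limiting determinant is therefore almost surely positive. Consequently there is a constant $\mu>0$ such that, for all small $T$ and $a$,

$$
\operatorname{Prob}\big(\|e^{i\phi(x)}\|\ge\mu\big)\ge3/4. \tag{12}
$$

#### 2. Pair susceptibility

The pair operator contains $\cos(\phi+W)$, so we must exclude that only $\sin(\phi+W)$ is frozen. We use the fact that $W$ is rough while $\phi$ is smooth. For numbers $W_1,W_2$,

$$
i\sin(W_2-W_1)\,e^{i\phi}=e^{-iW_1}\cos(\phi+W_2)-e^{-iW_2}\cos(\phi+W_1).
$$

Take $\phi=\phi(x)$, $W_1=W(x)$ and $W_2=W(x+\delta)$. The fields $\phi$ at different points commute, so the triangle inequality and (10) give

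$$
|\sin(W_2-W_1)|\,\|e^{i\phi(x)}\|\le\|S(x)\|+\|S(x+\delta)\|+\big\langle[\phi(x+\delta)-\phi(x)]^2\big\rangle^{1/2}.
$$

By (ii), the mean of the last term is at most $\Lambda\delta$.

For $a\le\delta/2$, the increment $W_2-W_1$ is Gaussian with variance between $s^2\delta/2$ and $3s^2\delta/2$. For small $\delta$, the bound $|\sin(W_2-W_1)|\ge s\sqrt\delta/10$ therefore holds with probability at least $3/4$. It holds together with the event in (12) with probability at least $1/2$. Hence

$$
\overline{\|S(x)\|}+\overline{\|S(x+\delta)\|}\ge\frac{\mu s\sqrt\delta}{20}-\Lambda\delta\equiv4\kappa. \tag{13}
$$

We fix $\delta$ small enough that $\kappa>0$.

Now tile the chain with intervals $I$ of length $b\ge a$, $b>0$, and let $S_I=b^{-1}\int_IS$. For $x\in I$, Eq. (10) and (ii) give

$$
\overline{\|S_I-S(x)\|}\le\Lambda b+s\sqrt{2b}.
$$

This is at most $\kappa$ when $b\le b_0$, for a small constant $b_0$. Averaging (13) over $x$ then shows that the mean of $\overline{\|S_I\|}$ over the bulk tiles is at least $\kappa$. By convexity, the mean of $\overline{\|S_I\|^2}$ is at least $\kappa^2$.

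Equations (3), (4) and (10) give

$$
\frac1{b^2}\iint_{I\times I}\chi\ \ge\ \Phi(T)\Big[\,\overline{\|S_I\|^2}-Cb^2\Big].
$$

After decreasing $b_0$ if necessary, the mean of the right side over the tiles is at least $\kappa^2\Phi/2$.

We use this bound in two ways. With $b=b_0$, the indicator of a suitable bulk tile is a test function for $\chi_{\max}$. With $b=a$, we insert it in the lower bound (7) with $F=1$. We conclude that for every $D>0$ and $g\ne0$ there are $T_0,a_0>0$ such that, for $T\le T_0$,

$$
\chi_{\max}\ge\tfrac12\kappa^2b_0\,\Phi(T)\qquad(0\le a\le a_0), \tag{14}
$$

$$
\frac{\kappa^2a}{2B}\,\Phi(T)\le\chi_0\le\chi_{\max}\le Ba\,\Phi(T)\qquad(0<a\le a_0). \tag{15}
$$

The constant in (14) does not depend on $a$.

### C. Critical temperature

For $K_\rho\ge1$ the function $\Phi$ diverges as $T\to0$, so (14) shows that condition (6) is always met at some positive temperature. This is our main result.

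**On the Luther–Emery line, with $g\ne0$ and $K_\rho\ge1$, one has $T_c>0$ for every $J>0$ and every strength $D$ of the white noise.** At small $J$,

$$
T_c\ge c\,J^{K_\rho/(K_\rho-1)}\quad(K_\rho>1),\qquad T_c\ge e^{-C/J}\quad(K_\rho=1). \tag{16}
$$

On any sufficiently fine grid, (15) shows that these bounds are sharp and that they also hold for the uniform criterion of Ref. [5]. For small $J$, with constants that may depend on $a$,

$$
\begin{aligned}
&T_c\asymp T_c^u\asymp J^{K_\rho/(K_\rho-1)},&&K_\rho>1,\\
&\ln(1/T_c)\asymp\ln(1/T_c^u)\asymp1/J,&&K_\rho=1,\\
&T_c=T_c^u=0,&&K_\rho<1.
\end{aligned} \tag{17}
$$

By (8), the upper bounds on $T_c$ in (17) hold for all $K_\sigma$, $g$ and $a>0$. This includes the Hubbard parameters used in Ref. [5].

A clean chain with a spin gap has $T_c\propto J^{K_\rho/(2K_\rho-1)}$ for $K_\rho>1/2$ [10]. For $a>0$ and any $D>0$, the ratio $T_c(D)/T_c(0)$ therefore tends to zero with $J$. The spin gap does not protect the clean exponent.

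## V. Discussion

### A. Scope of the results

The results on $T_c$ use the mean-field treatment of the Josephson coupling, as in Ref. [5]. No expansion in $g$ or $D$ is made. For $a=0$ we have proved (14) and (16), but we have not proved the upper bound or identified the wavevector of the instability.

The constant $B$ grows like $e^{\pi^2/2s^2a}$ when $s^2a$ is small. At weak disorder, the gap-dominated curves of Ref. [5] can thus remain accurate down to very low temperatures.

If the self-consistency is solved sample by sample, rare regions alone can sustain a mean-field $T_c$ [13]. That mechanism is absent here, because the kernel (3) is averaged before its spectrum is taken. At $g=0$ the same criterion does give a critical disorder [5]. The frozen spin field found in (12) is a property of typical points of the chain.

### B. Comparison with the renormalization group

The arguments of this subsection are scaling estimates and are not proved.

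Beyond the length $\xi_D=2/s^2$, the flow equations in Appendix B of Ref. [5] can be written as

$$
\frac{dK_\sigma}{dl}=-y,\qquad\frac{dy}{dl}=(3-4K_\sigma)\,y,\qquad y\propto g^2/D .
$$

These have the form of the localization equations of Ref. [4]. The critical disorder of Ref. [5] follows from dropping $g$ beyond $\xi_D$, which is justified only if $y$ flows to zero.

For $K_\sigma>3/4$ and large $D$ it does flow to zero. We therefore expect the critical disorder to survive there, in particular in the weakly attractive Hubbard chain.

For $K_\sigma<3/4$, the coupling $y$ grows and pins the spin field at a length $\xi_{\rm loc}\propto(D/g^2)^{1/(3-4K_\sigma)}$ [6]. The spin correlator should then saturate in time at a value of order $(\alpha/\xi_{\rm loc})^{K_\sigma}$, and decay in space over $\xi_D$. This gives $\chi_0\sim\xi_D(\alpha/\xi_{\rm loc})^{K_\sigma}\Phi(T)$. For large $D$, with $K_\rho>1$ and $K_\sigma+1/K_\rho>1$, we expect

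$$
T_c\propto\Big[J\,D^{-3(1-K_\sigma)/(3-4K_\sigma)}\Big]^{K_\rho/(K_\rho-1)} .
$$

Equation (17) confirms the power of $J$ at $K_\sigma=1/2$.

### C. Experimental signatures

Reference [5] suggests detecting the loss of superconductivity through the decay of pair correlations along the tubes. For $a>0$, Sec. IV A bounds the averaged pair correlation between cells $i$ and $j$ of an isolated chain by $Cp^{|i-j|}$, at every temperature. This exponential decay also occurs where we have proved $T_c>0$. On an isolated tube it therefore does not signal the absence of superconductivity. The relevant quantity is the local pair response at low frequency.

## VI. Conclusion

On the Luther–Emery line, forward magnetic disorder randomizes the sign of the spin part of the pair operator along the chain, but leaves it frozen in time. For $K_\rho\ge1$ the charge correlations are then enough to make the susceptibility diverge, and the mean-field $T_c$ is positive at every disorder strength. For discretized disorder we also obtained the exact exponent of $T_c$, and showed that the threshold for superconductivity at small $J$ moves from $K_\rho=1/2$ to $K_\rho=1$. Proving the lower bound for all $K_\sigma<3/4$, and including interchain fluctuations, remain open problems.

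## Appendix A: The Green function

We work on the infinite line with $G=(h-i\omega)^{-1}$ and $\omega>0$. Negative $\omega$ follows by taking adjoints. We treat $x>y$, since the other case follows by reflection.

### 1. A bound valid in every sample

With $M=e^{2iW}$, the equation $h\psi=i\omega\psi$ reads

$$
\psi_R'=-\omega\psi_R-iM\psi_L,\qquad\psi_L'=\omega\psi_L+iM^*\psi_R. \tag{A1}
$$

The current $j=|\psi_R|^2-|\psi_L|^2$ obeys $j'=-2\omega(|\psi_R|^2+|\psi_L|^2)$. The solution that decays at $+\infty$ thus has $j>0$ and $j(x)\le e^{-2\omega(x-y)}j(y)$. Its ratio $r_+=\psi_L/\psi_R$ satisfies

$$
r_+'=2\omega r_++iM^*+iMr_+^2,\qquad |r_+|'\ge2\omega|r_+|-(1-|r_+|^2). \tag{A2}
$$

If $|r_+|$ exceeded $r_*=\sqrt{1+\omega^2}-\omega$, it would reach one within a finite distance, contradicting $j>0$. So $|r_+|\le r_*$. The same bound holds for $r_-=\psi_R/\psi_L$, formed from the solution that decays at $-\infty$.

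Matching the jump $i\sigma_z$ of $G$ at $x=y$ gives

$$
G(x,y)=\frac{\psi_R(x)}{\psi_R(y)}\,\frac{i}{1-r_+(y)r_-(y)}\begin{pmatrix}1\\ r_+(x)\end{pmatrix}\begin{pmatrix}1& r_-(y)\end{pmatrix}, \tag{A3}
$$

where $\psi$ decays at $+\infty$. The bound on $j$ implies

$$
\Big|\frac{\psi_R(x)}{\psi_R(y)}\Big|^2\le e^{-2\omega(x-y)}\,\frac{1-|r_+(y)|^2}{1-r_*^2}.
$$

Using also $|1-r_+r_-|^2\ge(1-|r_+|^2)(1-|r_-|^2)$, we find

$$
|G(x,y)|\le\frac{2e^{-\omega|x-y|}}{1-r_*^2}\le\Big(2+\frac1\omega\Big)e^{-\omega|x-y|}. \tag{A4}
$$

### 2. Decay at low frequency

For $\omega\le1$ we use fractional moments [14]. Divide the line into segments $[x_{k-1},x_k)$ of length $\ell\ge1$. For $a>0$ the $x_k$ are grid points, and the jump of $W$ at $x_k$ is assigned to the segment on its right.

Define the scattering amplitudes of segment $k$ by

$$
\psi_R(x_k)=t_k\,\psi_R(x_{k-1})+r_k\,\psi_L(x_k).
$$

Since $j$ decreases, $|t_k|\le1$ and $|r_k|\le1$. Put $r_0=r_-(x_0)$ and $d_k=|1-r_kr_+(x_k)|$. Equation (A3) gives

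$$
|G(x_N,x_0)|\le2\prod_{k=1}^N|t_k|\prod_{k=0}^Nd_k^{-1}. \tag{A5}
$$

A constant shift $W\to W+\vartheta$ multiplies $r_k$ by $e^{2i\vartheta}$ and $r_+$ by $e^{-2i\vartheta}$. It leaves $t_k$ and $d_k$ unchanged. Hence the $t_k$ are independent, and for $k\ge1$ the quantity $d_k$ depends only on the increments of $W$ in segments $k,k+1,\dots$

*The denominators.* Let $0<\varepsilon<1$. By (A2), $|r_+(x_k+\varepsilon)-r_+(x_k)|\le4\varepsilon$. Therefore

$$
d_k\ge|1-\zeta e^{-2i\Delta}|-4\varepsilon,\qquad\Delta=W(x_k+\varepsilon)-W(x_k^-),
$$

where $|\zeta|\le1$ and $\zeta$ depends only on increments outside $[x_k,x_k+\varepsilon]$. The variable $\Delta$ is Gaussian with variance at least $s^2\varepsilon$, for every $a\ge0$.

We have $|1-\zeta e^{-2i\Delta}|\ge|\sin(\arg\zeta-2\Delta)|$. The event $d_k<\varepsilon$ thus confines $\Delta$ to a periodic set of intervals of length $O(\varepsilon)$. Its probability, conditional on all segments other than $k+1$, is at most $C\sqrt\varepsilon$. The conditional mean of $d_k^{-1/3}$ is then bounded by a constant $C_0$ that does not depend on $\ell$, $\omega$ or $a$.

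*The numerators.* We use Furstenberg's theorem [15]. It states that products of independent, identically distributed, bounded matrices in $SL(2,\mathbb R)$ grow exponentially almost surely, provided their support generates a noncompact closed group that preserves no finite set of directions.

At $a=\omega=0$, the transfer matrices of $(e^{-iW}\psi_R,e^{iW}\psi_L)$ over unit intervals are independent, identically distributed and bounded. They lie in $SU(1,1)\simeq SL(2,\mathbb R)$. Consider paths that stay nearly constant and then move rapidly by $\vartheta$. They show that the support contains $e^{-i\vartheta\sigma_z}e^{\sigma_y}$ for every $\vartheta$. The group therefore contains a boost and all rotations, and the theorem applies.

The norm of the transfer matrix is at most $2/|t|$, so $t\to0$ almost surely as $\ell\to\infty$. Choose an integer $\ell_0$ for which $\overline{|t|^{1/3}}<1/(4C_0)$. For $a=0$ take $\ell=\ell_0$, and for $a>0$ take the smallest multiple of $a$ not below $\ell_0$. By bounded convergence,

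$$
\overline{|t|^{1/3}}\le\frac1{2C_0}
$$

for all sufficiently small $\omega$ and $a$.

*The product.* Apply Hölder's inequality to three factors in (A5): the product of the $|t_k|$, the product over even $k$ of $d_k^{-1}$, and the product over odd $k$. In the last two, average from left to right, using segment $k+1$ for $d_k$. The later factors $d_{k+2},d_{k+4},\dots$ do not depend on that segment. We obtain

$$
\overline{|G(x_N,x_0)|^{1/9}}\le2^{1/9}\big[(2C_0)^{-N}C_0^{N+1}\big]^{1/3}\le C\,2^{-N/3}.
$$

In each variable, (A3) solves a linear differential equation with bounded coefficients. Moving $x$ and $y$ within their segments thus changes its norm by at most a constant factor. Let $G_{jk}$ be the supremum of $|G(x,y)|$ over segments $j$ and $k$. Bounding $G_{jk}^{8/9}$ by (A4), we get

$$
\overline{G_{jk}}\le C\,\omega^{-8/9}e^{-c|j-k|},\qquad0<\omega\le1, \tag{A6}
$$

uniformly for small $a$. For $\omega$ bounded away from zero, (A6) follows directly from (A4).

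## Appendix B: Proof of the estimates (i) and (ii)

### 1. Commutators

Let $v$ be $V$ or $w$, so that $v'$ is both integrable and square integrable. The operator $Z(\omega)=[G,v]$ has kernel $G(x,y)[v(y)-v(x)]$.

For $|\omega|\ge1$, use (A4) and $\int|v(y+r)-v(y)|^2dy\le r^2\int|v'|^2$. This gives $\|Z\|_{\rm HS}\le C|\omega|^{-3/2}$.

For $|\omega|\le1$, bound the HS norm by the sum of the HS norms of the blocks $(j,k)$. Each block contributes at most $\ell G_{jk}$ times the variation of $v$ across the segments from $j$ to $k$. At fixed $j-k=n$, these variations sum to at most $(|n|+1)\int|v'|$. With (A6) we conclude that

$$
\overline{\|Z(\omega)\|_{\rm HS}}\le C\min\big(|\omega|^{-8/9},|\omega|^{-3/2}\big), \tag{B1}
$$

which is integrable in $\omega$.

With $\omega_n=(2n+1)\pi T$, the Matsubara expansions of $f$ and of $\sqrt{f(1-f)}=1/[2\cosh(\beta h/2)]$ give

$$
[f,v]=-T\sum_nZ(\omega_n),\qquad\big[\sqrt{f(1-f)},v\big]=-iT\sum_n(-1)^nZ(\omega_n). \tag{B2}
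$$

As $a\to0$, the discretized $W$ converges locally uniformly to the Brownian path, for any offset of the grid. The resolvent identity and (A4) then show that $Z$ is jointly continuous in $(\omega,a)$, in HS norm, at every point with $\omega\ne0$ and $a=0$.

Dominated convergence, using (A4) and (B1), now applies to both sums in (B2) as $(T,a)\to(0,0)$. The first converges to $-\int Z\,d\omega/2\pi$. The second converges to zero, as one sees by pairing consecutive terms. Both limits hold in the disorder mean of the HS norm. So $[P,V]$ has an HS limit, which must coincide with its strong limit $[P_0,V]$. This proves (i).

### 2. The smeared density

Up to a factor $-1/\alpha$, the operator $\nabla\phi(x)$ is the fermion density integrated against $w$. By Wick's theorem, the variance of this integral is

$$
\operatorname{Tr}[wfw(1-f)]=\tfrac12\|[f,w]\|_{\rm HS}^2+\operatorname{Tr}[wf(1-f)w].
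$$

The mean of $\|[f,w]\|_{\rm HS}$ is bounded by (B1) and (B2). For $T\le1$ we have $f(1-f)\le C(1+h^2)^{-1}$, so the last trace is bounded by (A4) at $\omega=1$.

The expectation of the density follows from the trace of (A3):

$$
\langle:\!\psi^\dagger\psi\!:\rangle=4T\sum_{\omega_n>0}\operatorname{Im}\frac{r_+r_-}{1-r_+r_-}. \tag{B3}
$$

For $\omega_n\ge1$ the terms are $O(\omega_n^{-2})$, because $r_*\le1/(2\omega)$. For $\omega_n\le1$ their mean modulus is $O(\omega_n^{-8/9})$, by (A3) and (A6). The mean modulus of (B3) is therefore bounded uniformly in $T$. This proves (ii).

### 3. Finite length

It remains to justify working on the infinite line. At fixed $T$ every frequency satisfies $|\omega_n|\ge\pi T$, so $r_*$ is bounded away from one. For large $L$, reflections at the two ends change $G(x,y)$ by at most

$$
C(T)\big[e^{-\omega(x+y)}+e^{-\omega(2L-x-y)}\big].
$$

They change $r_+r_-$ at the point $y$ by at most

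$$
C(T)\big[r_*e^{-2\omega y}+r_*e^{-2\omega(L-y)}+e^{-2\omega L}\big].
$$

Both bounds hold for every $W$. The functions $w$ and $v'$ decay exponentially away from the point where the field is evaluated. The corrections to (B2), to the variance and to the integral of (B3) against $w$ therefore vanish as that point moves away from both ends.
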